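\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\transp}{\mathsf{T}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[A Short Proof of the Veronese Classification]
{A Short Proof of the Veronese Classification of Constant-Curvature
Minimal Two-Spheres in Complex Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

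\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jie and Jiao: a linearly full,
irreducible minimal two-sphere of constant curvature and finite isotropy
order in a complex hyperquadric belongs to a Veronese sequence. All the
conclusions of that theorem are recovered, including the curvature
formula, faithfulness of the replacement tower, total unramifiedness, and
the algebraic converse. The extended solution of the immersion supplies a
frame of its isotropic lift whose only denominators are powers of
\(1+|z|^2\). One comparison of pole orders in the harmonic map equation
then shows that the obstruction to minimality in projective space is a
constant. Finite isotropy order forces this constant to vanish.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\varphi:\Sph\to G(2,n;\R)\) be a conformal minimal immersion of
constant Gaussian curvature \(K\). Its complexified plane bundle splits as
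\(L\oplus\overline L\), where the isotropic line \(L\) is a minimal
immersion into the quadric \(Q_{n-2}\subset\CP^{n-1}\). Jie and Jiao
\cite{JJ} proved that \(L\) is a member of a Veronese sequence when
\(\varphi\) is linearly full, irreducible, and of finite isotropy order.
The difficulty is that a minimal surface of the quadric need not be
minimal in projective space. Their proof works through every level of the
replacement tower of Bahy-El-Dien and Wood \cite{BW89}, by means of a
graph calculus, Pfaffian identities, divisor estimates, and a descent of
valuations. We show that a single equation for \(\varphi\) itself
suffices. The tower is read off once \(\varphi\) is known.

\noindent\textbf{Relation with earlier work.}
The homogeneous case is due to Peng, Wang, and Xu \cite{PWX}. Totally
unramified spheres of isotropy order at least \(n-5\), and of order
\(n-6\), are treated in \cite{JL} and \cite{JJ6}, respectively. Chi, Xie,
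and Xu \cite{CXX} describe by symmetric matrices the spheres that are also
minimal in \(\CP^{n-1}\). To our knowledge, \cite{JJ} contains the only
earlier proof of the general theorem. Its method is adapted to
quaternionic projective spaces in \cite{JJH}.

The work closest to ours in method is that of Jiao and Jie \cite{JJS} on
the complementary, strongly isotropic case. There the negative Gauss
bundles add up to a holomorphic isotropic subbundle \(F\) of
\(\Sph\times\C^n\). As outlined in \cite[\S1]{JJS}, one extends \(F\) by
each of the two isotropic lines, factors the product of the two Pl\"ucker
norms to obtain a polynomial frame, and concludes by considering degrees
and weights. Steps (2) and (3) below have the same pattern, and priority
for that pattern belongs to \cite{JJS}. The construction of \(F\) uses
strong isotropy, and for finite order \cite{JJS} relies on \cite{JJ}.

Our contribution is the observation that the extended solution of
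Uhlenbeck \cite{Uh}, in the Grassmannian model of Segal \cite{Se}, provides
a substitute for \(F\) at every isotropy order. This model was applied to
constant-curvature spheres in \(U(n)\) by Pacheco and Rehman \cite{PR}.
The case \(E=0\) of Lemma~\ref{lem:curves} is their Lemma~3.1, and they
also use unique factorization of Pl\"ucker norms. Such factorization, and
orders along \(1+z\bar z=0\), appear in \cite{JJ} as well.

\noindent\textbf{The mechanism.}
Put \(\rho=1+|z|^2\).
\begin{enumerate}
\item The extended solution turns the subbundles \(0\), \(L\), and
\(\overline L\) into three holomorphic curves in finite-dimensional
Grassmannians. Their induced metrics add up to three times the metric of
\(\varphi\).
\item Since \(\rho\) is an irreducible polynomial, each of the three
squared Pl\"ucker norms is a power of \(\rho\). Dividing one Pl\"ucker
vector by another gives a frame \(v\) of \(L\) with entries in
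\(\C[z,\bar z,\rho^{-1}]\) and with \(\norm v^2=\rho^k\).
\item In this frame, harmonicity reads
\[
 \rho^2\db\bigl(\partial v-k\bar z\rho^{-1}v\bigr)+a_+v=c\,\overline v,
\]
with \(a_+\) constant and \(c\) bounded. The left side has no worse a pole
along \(\rho=0\) than \(v\) has. Hence \(c\) is a bounded polynomial, that
is, a constant. It can be nonzero only if \(\deg L=0\), which finite
isotropy order excludes.
\end{enumerate}

In the statement, \(V_j^{(m)}\) denotes the standard Veronese vectors.
These, the metric, and the terms referring to the tower are defined in
Section~\ref{sec:preliminaries}, with the conventions of \cite{JJ}. For a
complex symmetric matrix \(\mathsf R\) of order \(m+1\), put
\begin{gather*}
 \mathcal K_{\mathsf R}(z,t)
 =V_0^{(m)}(z)^{\transp}\,\mathsf R\,V_0^{(m)}(t),\\
 \mathcal G(\mathsf R)=\frac12
 \begin{pmatrix}
 I+\operatorname{Re}\mathsf R&\operatorname{Im}\mathsf R\\
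 \operatorname{Im}\mathsf R&I-\operatorname{Re}\mathsf R
 \end{pmatrix}.
\end{gather*}

\begin{theorem}[Veronese classification, Jie--Jiao]\label{thm:main}
Suppose that the conformal minimal immersion
\(\varphi:\Sph\to G(2,n;\R)\) is linearly full and irreducible, has
constant curvature \(K\), and has finite isotropy order \(2s+1\). Denote
by \(\ell\) the depth of its replacement tower and by \(m\) the dimension
of the projective span of the seed. Then \(\ell\geq1\) and
\(2(\ell+s)+2\leq m\leq n-1\). Moreover, the following hold for a suitable
spherical affine coordinate \(z\) and a complex linear isometric embedding
\(U:\C^{m+1}\hookrightarrow\C^n\).
\begin{enumerate}
\item[(i)] Both isotropic lifts of \(\varphi\) are minimal in
\(\CP^{n-1}\), and
\begin{equation}\label{eq:main}
 \varphi=[UV_\ell^{(m)}]\oplus[\overline{UV_\ell^{(m)}}],
 \qquad
 \boxed{K=\frac{2}{(2\ell+1)m-2\ell^2}.}
\end{equation}
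\item[(ii)] The seed has degree \(m\) and the tower is totally faithful.
The seed and \(\varphi\) are totally unramified. For \(0\leq j\leq\ell\),
the monic retained lifts are the Frenet vectors of the seed, and there are
constants \(C_j>0\) with
\begin{equation}\label{eq:main-lifts}
 v_j=\sqrt{C_0}\,UV_j^{(m)},\qquad
 P_j:=\prod_{i=0}^j\norm{v_i}^2=C_j\rho^{(j+1)(m-j)}.
\end{equation}
\item[(iii)] The matrix \(\mathsf R=U^{\transp}U\) is a symmetric
contraction, and for \(p=2(\ell+s)+2\),
\begin{equation}\label{eq:main-gram}
 (t-z)^p\mid\mathcal K_{\mathsf R},\qquad
 (t-z)^{p+1}\nmid\mathcal K_{\mathsf R},\qquad
 \rank\mathcal G(\mathsf R)=n.
\end{equation}
\end{enumerate}
Conversely, let \(\ell\geq1\), \(s\geq0\), and \(m\geq p=2(\ell+s)+2\).
Every symmetric contraction satisfying \eqref{eq:main-gram} equals
\(U^{\transp}U\) for some isometric embedding
\(U:\C^{m+1}\hookrightarrow\C^n\). For every such \(U\), formula
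\eqref{eq:main} gives a linearly full, irreducible, totally unramified
conformal minimal immersion with isotropy order \(2s+1\), depth \(\ell\),
and the stated constant curvature.
\end{theorem}

We use no result of \cite{JJ}, \cite{JJS}, or \cite{PR}. Apart from
textbook material, the inputs are the basic facts on harmonic and Veronese
sequences listed in Section~\ref{sec:preliminaries}. The theorem of
Bahy-El-Dien and Wood, which defines the tower, serves only to recognize
the tower of a map that has already been determined.

\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} sets up notation and shows that finite
isotropy order implies \(\deg L\neq0\). Section~\ref{sec:frame} constructs
the frame \(v\). Section~\ref{sec:rigidity} proves that \(L\) is a Veronese
line whenever \(\deg L\ne0\). Section~\ref{sec:layers} computes the
invariants of the resulting maps and deduces both directions of
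Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Harmonic Subbundles}

Write \(H(x,y)=x^{\transp}\overline y\) and \(b(x,y)=x^{\transp}y\), and
let \([x]\) be the line spanned by \(x\). Linear maps carry the
Hilbert--Schmidt norm. A spherical affine coordinate is a holomorphic
coordinate \(z\) identifying the complement of a point of \(\Sph\) with
\(\C\). We put \(\partial=\partial_z\), \(\db=\partial_{\bar z}\), and
\[
 \rho=1+z\bar z,\qquad \partial_k=\partial-k\bar z\rho^{-1}.
\]
Note that \(\partial\db\log\rho=\rho^{-2}\).

A map into a Grassmannian is identified with a subbundle \(E\) of a trivial
bundle, with orthogonal projection \(\pi_E\) and holomorphic structure
\(\pi_E\circ\db\). Its second fundamental forms are
\(A'_E=\pi_{E^\perp}\circ\partial|_E\) and
\(A''_E=\pi_{E^\perp}\circ\db|_E\). Grassmannians carry the metric
\(\frac12\operatorname{tr}(d\pi_E)^2\), so a conformal map induces the
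metric \((\norm{A'_E}^2+\norm{A''_E}^2)\,dz\,d\bar z\). A conformal
immersion is minimal exactly when it is harmonic.

We use the following standard facts; see \cite{BuW} and \cite[\S1]{BW89}.
The bundle \(E\) is harmonic if and only if \(A'_E:E\to E^\perp\) is
holomorphic, that is,
\begin{equation}\label{eq:criterion}
 \db(A'_E\xi)\in E
 \quad\text{for every local holomorphic section \(\xi\) of \(E\)}.
\end{equation}
In that case \(E^\perp\) is harmonic, and the images of \(A'_E\) and
\(A''_E\) extend over their isolated rank drops to harmonic subbundles
\(G'E\) and \(G''E\). Iteration gives the Gauss bundles
\(G^{(j)}=(G')^jE\) and \(G^{(-j)}=(G'')^jE\). The \emph{isotropy order}
\(r\in\{1,2,\ldots,\infty\}\) is the supremum of those \(q\) for which
\(G^{(1)},\ldots,G^{(q)}\) are orthogonal to \(E\). One then has
\begin{equation}\label{eq:gauss-orthogonal}
 G^{(i)}\perp G^{(j)}\qquad\text{for }0<|i-j|\leq r.
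\end{equation}

For finite \(r\), the \emph{\(\partial'\)-closing map} is the nonzero
endomorphism-valued differential
\[
 \pi_E\circ A'_{G^{(r)}}\circ\cdots\circ A'_{G^{(0)}}\;dz^{r+1}.
\]
The \(\partial''\)-closing map is defined in the same way from the backward
sequence. We call \(E\) \emph{irreducible} if \(\rank G'E=\rank E\). It is
\emph{totally unramified} if, for all \(j\geq0\), the second fundamental
forms \(G^{(j)}\to G^{(j+1)}\) and \(G^{(-j)}\to G^{(-j-1)}\) are
surjective at every point.

\subsection{The Quadric and the Real Grassmannian}

Let \(\varphi:\Sph\to G(2,n;\R)\) be harmonic. As \(\Sph\) is simply
connected, its complexified bundle is an orthogonal sum
\(\varphi=L\oplus\overline L\) with \(b|_L=0\). The two summands are the
isotropic lifts of \(\varphi\) to \(Q_{n-2}\). The Grassmannian metric
corresponds to twice the Fubini--Study metric of the quadric.

Split the trivial connection into its diagonal part \(D\) and its
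off-diagonal part \(A\) with respect to \(\varphi\oplus\varphi^\perp\):
\[
 \partial=D'+A',\qquad \db=D''+A''.
\]
The connection \(D\) is unitary. It preserves \(L\) and \(\overline L\),
since \(H(dv,\overline v)=b(dv,v)=0\) for any section \(v\) of \(L\).
Unitarity, reality, and harmonicity give
\begin{equation}\label{eq:harmonic}
 A''=-(A')^*=\overline{A'},\qquad [D'',A']=[D',A'']=0.
\end{equation}
Taking adjoints and conjugates, we may therefore define
\begin{equation}\label{eq:sigma}
 \sigma_+=\norm{A'\pi_L}^2=\norm{\pi_{\overline L}A'}^2,\qquad
 \sigma_-=\norm{A'\pi_{\overline L}}^2=\norm{\pi_LA'}^2.
\end{equation}
Then \(\norm{A'}^2=2(\sigma_++\sigma_-)\), and the induced metric is
\(\norm{A'}^2dz\,d\bar z\). If \(\varphi\) is an immersion of constant
curvature \(K\), then \(K>0\), and we choose \(z\) so that
\begin{equation}\label{eq:round}
 \sigma_++\sigma_-=\frac{2}{K}\,\rho^{-2}.
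\end{equation}

\begin{lemma}[Nonzero degree]\label{lem:degree}
If \(\varphi\) has finite isotropy order \(r\), then \(\deg L\neq0\).
\end{lemma}

\begin{proof}
We recall why the closing map is holomorphic. Let \(\xi_0\) be a local
holomorphic section of \(\varphi\), and put
\(\xi_{j+1}=A'_{G^{(j)}}\xi_j\). By \eqref{eq:criterion} and induction,
\(\db\xi_{j+1}\in G^{(j)}\), and so \(\xi_{j+1}\) is holomorphic in
\(G^{(j+1)}\). If \(\eta\) is a section of \(\varphi\) with \(D'\eta=0\),
then \(\partial\eta\in G^{(1)}\), and \eqref{eq:gauss-orthogonal} gives
\[
 \db H(\xi_{r+1},\eta)
 =H(\db\xi_{r+1},\eta)+H(\xi_{r+1},\partial\eta)=0.
\]
Hence \(\pi_\varphi\xi_{r+1}\) is holomorphic.

If \(\deg L=0\), then \(\varphi=L\oplus\overline L\) is holomorphically
trivial. The matrix entries of the closing map are then holomorphic
\((r+1)\)-differentials on \(\Sph\). They all vanish, a contradiction.
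\end{proof}

\subsection{Veronese Sequences and Replacement Towers}

The Veronese vectors are defined by
\begin{equation}\label{eq:veronese}
 V_0^{(m)}=\Bigl(\tbinom mh^{1/2}z^h\Bigr)_{0\leq h\leq m},\qquad
 V_{j+1}^{(m)}=\partial_{m-2j}V_j^{(m)}.
\end{equation}
By \cite{BJRW}, the vectors \(V_0^{(m)},\ldots,V_m^{(m)}\) are mutually
orthogonal, \(V_{m+1}^{(m)}=0\), and
\begin{equation}\label{eq:frenet}
 \begin{gathered}
 \norm{V_j^{(m)}}^2=\frac{m!\,j!}{(m-j)!}\,\rho^{m-2j},\qquad
 \db V_j^{(m)}=-\mu_{j-1}V_{j-1}^{(m)},\\
 \mu_j=(j+1)(m-j)\rho^{-2}.
 \end{gathered}
\end{equation}
For \(m\geq1\), each line \([V_j^{(m)}]\) extends to a conformal minimal
immersion \(\Sph\to\CP^m\) with metric
\((\mu_{j-1}+\mu_j)\,dz\,d\bar z\).

The tower in Theorem~\ref{thm:main} is defined by the following result
\cite[Theorem~4.7]{BW89}. Images are again extended over rank drops.

\begin{theorem}[Replacement tower, Bahy-El-Dien--Wood]\label{thm:tower}
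Let \(\varphi:\Sph\to G(2,n;\R)\) be an irreducible harmonic map of
isotropy order \(2s+1\). There is exactly one finite sequence of harmonic
rank-two subbundles
\(\varphi_0,\psi_0,\varphi_1,\ldots,\psi_{\ell-1},\varphi_\ell=\varphi\)
with the following properties.
\begin{enumerate}
\item \(\varphi_0=[v_0]\oplus[\overline{v_0}]\), where \(v_0\) is a lift
of a holomorphic curve, and the least \(i\) with
\(b(v_0,\partial^iv_0)\not\equiv0\) is \(2(\ell+s)+2\).
\item \(\psi_j=(\varphi_j\ominus\beta_j)\oplus A'_{\varphi_j}\beta_j\),
where \(\beta_j\) is the image of the \(\partial''\)-closing map of
\(\varphi_j\).
\item \(\varphi_{j+1}=\gamma_j\oplus A''_{\psi_j}(\psi_j\ominus\gamma_j)
=\gamma_j\oplus\overline{\gamma_j}\), where \(\gamma_j\) is a holomorphic
line subbundle of \(\psi_j\) other than the image of the
\(\partial'\)-closing map of \(\psi_j\).
\item \(G''\psi_j=\overline{\psi_j}\), and the isotropy order drops by one
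from each term of the sequence to the next.
\end{enumerate}
\end{theorem}

The integer \(\ell\) is the \emph{depth} and \([v_0]\) is the \emph{seed}.
Take \(v_0\) to be a polynomial in \(z\) without zeros. The \emph{monic
retained lifts} \(v_{j+1}\) and the \emph{deviations} \(x_j\) are
determined on a dense open set by
\begin{equation}\label{eq:monic}
 v_{j+1}=\partial v_j-\bigl(\partial\log\norm{v_j}^2\bigr)v_j
 +x_j\overline{v_j}\ \in\ \gamma_j,\qquad 0\leq j<\ell.
\end{equation}
The tower is \emph{totally faithful} if every \(x_j\) vanishes.

\section{Extended Solutions and a Rational Frame}\label{sec:frame}

The first lemma is due to Uhlenbeck \cite[Theorems~2.2 and~11.5]{Uh} and
involves no curvature assumption. We recall her argument, which is short.

\begin{lemma}[Algebraic extended solution]\label{lem:uhlenbeck}
For a harmonic map \(\varphi:\Sph\to G(2,n;\R)\), there is a Laurent
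polynomial \(\Phi=\sum_{|j|\leq N}\lambda^jT_j\) with smooth coefficients
\(T_j:\Sph\to\C^{n\times n}\) which is unitary for \(|\lambda|=1\), equals
\(I\) at \(\lambda=1\), and satisfies
\begin{equation}\label{eq:extended}
 \partial(\Phi\xi)=\Phi(D'+\lambda^{-1}A')\xi,\qquad
 \db(\Phi\xi)=\Phi(D''+\lambda A'')\xi
\end{equation}
for every smooth \(\C^n\)-valued function \(\xi\).
\end{lemma}

\begin{proof}
By \eqref{eq:harmonic}, the curvature of the connection
\(D+\lambda^{-1}A'dz+\lambda A''d\bar z\) does not depend on
\(\lambda\in\C^*\). It vanishes at \(\lambda=1\), so all these connections
are flat, and they are unitary for \(|\lambda|=1\). Let \(\Phi\) be their
trivialization over \(\Sph\), normalized to be \(I\) at a fixed point
\(o\). It is holomorphic in \(\lambda\), and it remains to see that its
Laurent series \(\sum\lambda^jT_j\) is finite.

For a matrix function \(T\), put \(\nabla T=d\circ T-T\circ D\). Then
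\eqref{eq:extended} says that \(\nabla'\Phi=\lambda^{-1}\Phi A'\) and
\(\nabla''\Phi=\lambda\Phi A''\). With \eqref{eq:harmonic} this gives
\[
 \nabla''\nabla'\Phi=\Phi A''A'.
\]
This linear elliptic equation does not involve \(\lambda\), so every
\(T_j\) solves it. Since harmonic maps are real analytic, its solutions on
\(\Sph\) form a finite-dimensional space of real analytic functions. The
nonzero solutions therefore have bounded order of vanishing at \(o\). By
\eqref{eq:extended}, a derivative of \(\Phi\) of order \(q\) at \(o\)
contains only powers \(\lambda^j\) with \(|j|\leq q\). Thus \(T_j\)
vanishes at \(o\) to order at least \(|j|\), and \(T_j=0\) for large
\(|j|\).
\end{proof}

Give \(\cH=\C^n[\lambda,\lambda^{-1}]\) the inner product of
\(L^2(S^1,\C^n)\), with total measure one, and put \(\cH_+=\C^n[\lambda]\).
At each point of \(\Sph\), multiplication by \(\Phi\) is a unitary operator
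on \(\cH\), with inverse \(\sum\lambda^{-j}T_j^*\). Define
\[
 W_E=\Phi(E\oplus\lambda\cH_+),\qquad E\in\{0,L,\overline L\}.
\]
Since \(\lambda^{N+1}\cH_+\subset W_E\subset\lambda^{-N}\cH_+\), there is
an orthogonal decomposition
\[
 W_E=X_E\oplus\lambda^{N+1}\cH_+,\qquad
 X_E\subset\mathcal V:=\bigoplus_{|j|\leq N}\lambda^j\C^n.
\]
The projection onto \(X_E\) is the restriction of
\(\Phi\,\pi_{E\oplus\lambda\cH_+}\Phi^{-1}\) to the finite-dimensional
space \(\mathcal V\). So \(X_E\) is a smooth subbundle of
\(\Sph\times\mathcal V\). Also \(X_L=X_0\oplus\Phi L\), and this sum is
orthogonal.

\begin{lemma}[Three holomorphic curves]\label{lem:curves}
The bundles \(X_0\), \(X_L\), and \(X_{\overline L}\) are holomorphic
subbundles of \(\Sph\times\mathcal V\). Their densities
\(\norm{A'_{X_E}}^2\) are, respectively,
\begin{equation}\label{eq:densities}
 2\sigma_++2\sigma_-,\qquad 3\sigma_++\sigma_-,\qquad \sigma_++3\sigma_-.
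\end{equation}
\end{lemma}

\begin{proof}
Write a section of \(W_E\) as \(\Phi\xi\), where
\(\xi=\xi_0+\lambda\xi_1+\cdots\) is a finite sum and \(\xi_0\in E\).
Since \(D\) preserves \(E\), equation \eqref{eq:extended} shows that
\(\db(\Phi\xi)\in W_E\). Hence \(X_E=W_E\cap\mathcal V\) is holomorphic.
The same equation shows that the component of \(\partial(\Phi\xi)\)
orthogonal to \(W_E\) is
\[
 \Phi\bigl(\lambda^{-1}A'\xi_0+\pi_{E^\perp}A'\xi_1\bigr).
\]
As a function of \(\Phi\xi\), this linear map equals \(A'_{X_E}\) on
\(X_E\) and vanishes on the constant summand \(\lambda^{N+1}\cH_+\). As
\(\Phi\) is unitary,
\[
 \norm{A'_{X_E}}^2=\norm{A'\pi_E}^2+\norm{\pi_{E^\perp}A'}^2
 =\norm{A'}^2+\norm{A'\pi_E}^2-\norm{\pi_EA'}^2.
\]
Now substitute \eqref{eq:sigma}.
\end{proof}

The polynomial functions on \(\C=\R^2\) form the unique factorization
domain \(\C[z,\bar z]\), in which \(\rho=1+z\bar z\) is prime. Put
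\(\mathcal R=\C[z,\bar z,\rho^{-1}]\).

\begin{proposition}[Rational frame]\label{prop:frame}
Let \(\varphi=L\oplus\overline L\) be a conformal minimal immersion of
constant curvature, choose \(z\) as in \eqref{eq:round}, and put
\(k=-\deg L\). Then \(L\) has a frame \(v\) over \(\C\) such that
\begin{equation}\label{eq:frame}
 v\in\mathcal R^n,\qquad \norm v^2=\rho^k,\qquad D''v=0.
\end{equation}
Moreover, \(\sigma_\pm=a_\pm\rho^{-2}\) for constants \(a_\pm\geq0\).
\end{proposition}

\begin{proof}
The Pl\"ucker curve \(\det X_E\) is a holomorphic map from \(\Sph\) to a
projective space. It therefore has a polynomial lift \(F_E(z)\) without
zeros, and \(\partial\db\log\norm{F_E}^2=\norm{A'_{X_E}}^2\). By
\eqref{eq:densities} and \eqref{eq:round}, the function
\[
 \log\bigl(\norm{F_0}^2\norm{F_L}^2\norm{F_{\overline L}}^2\bigr)
 -\frac{12}{K}\log\rho
\]
is harmonic on \(\C\). It has at most logarithmic growth, so it is
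constant. Comparing growth at infinity shows that \(12/K\) is the sum of
the degrees of the \(F_E\), hence an integer. By unique factorization, each
polynomial \(\norm{F_E}^2\) is a positive constant times a power of
\(\rho\). We rescale the \(F_E\) so that these constants equal one.

Since \(X_L=X_0\oplus\Phi L\), there is a unique smooth frame \(v\) of
\(L\) over \(\C\) with
\begin{equation}\label{eq:quotient}
 F_L=F_0\wedge\Phi v.
\end{equation}
As \(\Phi v\perp X_0\), we have
\(\norm v^2=\norm{F_L}^2/\norm{F_0}^2=\rho^{k'}\) for an integer \(k'\).
For the same reason, every constant vector \(y\in\mathcal V\) satisfies
\[
 H(\Phi v,y)=\frac{H(F_L,F_0\wedge y)}{\norm{F_0}^2}\in\mathcal R.
\]
So all coefficients of the Laurent polynomial \(\Phi v\) lie in
\(\mathcal R^n\). Setting \(\lambda=1\) gives \(v\in\mathcal R^n\).

Applying \(\db\) to \eqref{eq:quotient} shows that
\(\db(\Phi v)=\Phi(D''v+\lambda A''v)\) lies in
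\(X_0\subset\Phi(\lambda\cH_+)\). Hence \(D''v=0\), and so
\[
 k=-\deg L=\frac1\pi\int_\C\partial\db\log\norm v^2\,dx\,dy=k'.
\]
Finally, subtracting the first density in \eqref{eq:densities} from the
second gives \(\sigma_+-\sigma_-=k\rho^{-2}\). Together with
\eqref{eq:round}, this proves the last assertion.
\end{proof}

\section{Pole Orders and Veronese Rigidity}\label{sec:rigidity}

We now write the harmonic map equation in the frame \(v\). Its
\(\overline v\)-component is the known obstruction to minimality in
projective space; compare \cite[\S2.4]{CXX}.

\begin{proposition}[Constancy of the obstruction]\label{prop:obstruction}
The frame of Proposition~\ref{prop:frame} satisfies
\begin{equation}\label{eq:key}
 \boxed{\rho^2\,\db\partial_kv+a_+v=c\,\overline v}
\end{equation}
with a constant \(c\). If \(\deg L\neq0\), then \(c=0\).
\end{proposition}

\begin{proof}
\emph{1. The equation.}
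Since \(D\) is unitary and preserves \(L\), \eqref{eq:frame} gives
\(D'v=(\partial\log\norm v^2)v\). Thus \(A'v=\partial_kv\). By
\eqref{eq:harmonic}, \(D''(A'v)=0\), so
\[
 \db\partial_kv=A''A'v\in L\oplus\overline L.
\]
We have \(H(A''A'v,v)=-\sigma_+\norm v^2\) and
\(H(A''A'v,\overline v)=-H(A'v,A'\overline v)\). Hence \eqref{eq:key} holds
with the function
\[
 c=\rho^{2-k}\,b(\db\partial_kv,v)
  =-\rho^2\,\frac{H(A'v,A'\overline v)}{\norm v^2}.
\]
The first expression shows that \(c\in\mathcal R\). The second shows that
\(|c|\leq\rho^2\sqrt{\sigma_+\sigma_-}=\sqrt{a_+a_-}\).

\smallskip
\noindent\emph{2. Pole orders.}
For a nonzero scalar or vector \(f\) with entries in \(\mathcal R\), let
\(\ord f\) be the largest integer \(t\) for which \(\rho^{-t}f\) is a
polynomial, and put \(\ord0=\infty\). Conjugation preserves the order.
Each of \(\partial_k\) and \(\db\) lowers it by at most one. Since \(\rho\)
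is prime, orders add when a vector is multiplied by a scalar. Therefore
\[
 \ord c+\ord v=\ord(c\,\overline v)
 =\ord\bigl(\rho^2\db\partial_kv+a_+v\bigr)\geq\ord v.
\]
So \(c\) is a polynomial. Being bounded on \(\R^2\), it is constant.

\smallskip
\noindent\emph{3. The degree.}
The homomorphism
\[
 (\sigma_++\sigma_-)^{-1}\pi_{\overline L}A''A':L\longrightarrow\overline L
\]
does not depend on the coordinate, and it is smooth on \(\Sph\) because
\(\varphi\) is an immersion. It sends \(v\) to \(\frac12Kc\,\overline v\),
so its norm is the constant \(\frac12K|c|\). If \(c\neq0\), it is an
isomorphism of smooth line bundles. Then
\(\deg L=\deg\overline L=-\deg L\), and \(\deg L=0\).
\end{proof}

When \(c=0\), equations \eqref{eq:key} and \eqref{eq:criterion} say that
\(L\) is minimal in \(\CP^{n-1}\). One could now quote the projective
classification of Bando and Ohnita \cite{BO} or of Bolton, Jensen, Rigoli,
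and Woodward \cite{BJRW}. With the frame \(v\) in hand, only the last part
of that classical argument is needed, and we include it. It lowers \(v\) to
a holomorphic curve and applies Calabi's comparison of coefficients
\cite{Ca}.

\begin{theorem}[Veronese rigidity in nonzero degree]\label{thm:rigidity}
Let \(\varphi=L\oplus\overline L:\Sph\to G(2,n;\R)\) be a conformal minimal
immersion of constant curvature with \(k=-\deg L>0\). Then
\(L=[UV_\ell^{(m)}]\) for some \(\ell\geq0\), where \(m=k+2\ell\) and
\(U:\C^{m+1}\hookrightarrow\C^n\) is an isometric embedding.
\end{theorem}

\begin{proof}
Say that a smooth map \(v:\C\to\C^n\) has type \((k,a)\) if
\[
 \norm v^2=\rho^k,\qquad H(\db v,v)=0,\qquad \rho^2\db\partial_kv=-av.
\]
By the last two propositions, our frame has type \((k,a_+)\). Given any
\(v\) of type \((k,a)\), put \(w=\rho^2\db v\). The identities
\(\partial_{k+2}\circ\rho^2=\rho^2\partial_k\) and
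\(\partial_k\db=\db\partial_k+k\rho^{-2}\) give
\begin{equation}\label{eq:lowering}
 \partial_{k+2}w=-(a-k)v.
\end{equation}
Applying \(\partial\) to \(H(w,v)=0\) now yields
\(\norm w^2=(a-k)\rho^{k+2}\). So \(a\geq k\), with equality exactly when
\(\db v=0\).

Suppose that \(a>k\). Pairing \eqref{eq:lowering} with \(w\) gives
\(H(\partial w,w)=\partial\norm w^2\), that is, \(H(\db w,w)=0\). Applying
\(\rho^2\db\) to \eqref{eq:lowering} gives
\(\rho^2\db\partial_{k+2}w=-(a-k)w\). Hence \(w/\sqrt{a-k}\) has type
\((k+2,a-k)\).

Each such step decreases \(a\) by at least one, so the process stops. After
\(\ell\geq0\) steps we reach an entire map \(f=\sum_hy_hz^h\) with
\(\norm f^2=\rho^m\), where \(m=k+2\ell\). Comparison of coefficients gives
\(H(y_h,y_i)=\binom mh\delta_{hi}\). Thus \(f=UV_0^{(m)}\) for an isometric
embedding \(U\). By \eqref{eq:lowering} and \eqref{eq:veronese}, the
original frame is a constant multiple of
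\(\partial_{k+2}\partial_{k+4}\cdots\partial_mf=UV_\ell^{(m)}\).
\end{proof}

\begin{example}[Degree zero]
The condition on the degree cannot be dropped. Let
\(\mathbf x:\Sph\to\R^3\) be the unit sphere, so that
\(\rho^2\partial\db\mathbf x=-2\mathbf x\). The frame
\(v=(\mathbf x,\mathrm i)/\sqrt2\) defines a minimal sphere in \(Q_2\) with
\(K=1\). It satisfies \eqref{eq:key} with \(k=0\), \(a_+=1\), and \(c=-1\),
so this sphere is not minimal in \(\CP^3\).
\end{example}

\section{Veronese Layers, Gram Matrices, and the Converse}
\label{sec:layers}

What remains is a direct calculation with the Frenet equations. Similar
calculations appear in \cite{CXX} and in the proof of the converse in
\cite{JJ}, and we claim no novelty for this section.

Fix an isometric embedding \(U:\C^{m+1}\hookrightarrow\C^n\). For
\(0\leq j\leq m\), put
\[
 f_j=UV_j^{(m)},\qquad \cL_j=[f_j],\qquad
 g_j=\overline{f_j}/\norm{f_j}^2,
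\]
and let all three be zero for other \(j\). By \eqref{eq:veronese} and
\eqref{eq:frenet}, for \(0\leq j\leq m\),
\begin{equation}\label{eq:fg}
 \begin{aligned}
 \partial f_j&=f_{j+1}+\bigl(\partial\log\norm{f_j}^2\bigr)f_j,
 &\qquad \db f_j&=-\mu_{j-1}f_{j-1},\\
 \partial g_j&=-g_{j-1}-\bigl(\partial\log\norm{f_j}^2\bigr)g_j,
 &\db g_j&=\mu_jg_{j+1}.
 \end{aligned}
\end{equation}
Let \(p(U)\) be the least \(i\) with \(b(f_0,f_i)\not\equiv0\), or
\(\infty\) if there is none. A finite \(p(U)\) is at most \(m\).

\begin{lemma}[Bilinear pairings]\label{lem:pairings}
Write \(p=p(U)\).
\begin{enumerate}
\item If \(i+j<p\), then \(b(f_i,f_j)=0\). If \(p\) is finite, then it is
even, and \(b(f_i,f_{p-i})\not\equiv0\) for \(0\leq i\leq p\).
\item If \(\cL_\ell\) is isotropic and \(0\leq2\ell\leq m\), then
\(p\geq2\ell+2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If \(b(f_i,f_j)\equiv0\), differentiation gives
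\(b(f_{i+1},f_j)=-b(f_i,f_{j+1})\). By induction on \(q\leq p\), we obtain
\(b(f_i,f_{q-i})=(-1)^ib(f_0,f_q)\) for \(0\leq i\leq q\). Taking
\(i=q=p\) shows that a finite \(p\) is even.

(2) Suppose that \(b(f_j,f_j)\equiv0\), where \(1\leq j\leq\ell\). Applying
\(\db\) gives \(b(f_{j-1},f_j)\equiv0\). By \eqref{eq:fg}, the function
\(b(g_{j-1},g_{j-1})\) is then entire. It is bounded by
\(\norm{f_{j-1}}^{-2}\), which tends to zero at infinity because
\(m-2j+2>0\). So it vanishes, and \(\cL_{j-1}\) is isotropic. Thus
\(\cL_0,\ldots,\cL_\ell\) are all isotropic. If \(p\) is finite, then
\(\cL_{p/2}\) is not isotropic by (1), so \(p/2>\ell\).
\end{proof}

\begin{lemma}[Gauss bundles of Veronese pairs]\label{lem:pairs}
Let \(0\leq i,j\leq m\) and \(i+j\leq p-2\), where \(p=p(U)\). Then
\(E_{i,j}=\cL_i\oplus\overline{\cL_j}\) is harmonic, has the holomorphic
frame \(f_i,g_j\), and has Gauss bundles
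\[
 G^{(h)}=\cL_{i+h}\oplus\overline{\cL_{j-h}},\qquad h\geq0.
\]
Each map \(G^{(h)}\to G^{(h+1)}\) is surjective at every point of \(\Sph\).
The isotropy order is \(p-i-j-1\). When it is finite, the
\(\partial'\)-closing map has image \(\overline{\cL_j}\).
\end{lemma}

\begin{proof}
Write \(E=E_{i,j}\). By Lemma~\ref{lem:pairings}(1), \(f_i\perp g_j\), and
the vectors \(f_{i\pm1}\) and \(g_{j\pm1}\) are orthogonal to \(E\). So
\eqref{eq:fg} shows that \(f_i,g_j\) is a holomorphic frame, and that
\begin{equation}\label{eq:arrows}
 \begin{aligned}
 A'_Ef_i&=f_{i+1},&\qquad A'_Eg_j&=-g_{j-1},\\
 A''_Ef_i&=-\mu_{i-1}f_{i-1},& A''_Eg_j&=\mu_jg_{j+1}.
 \end{aligned}
\end{equation}
Since \(\db f_{i+1}\) and \(\db g_{j-1}\) lie in \(E\), the bundle is
harmonic by \eqref{eq:criterion}. Its Gauss transform \(E_{i+1,j-1}\) has
the same index sum, so the calculation can be repeated. It remains valid
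after one summand has become zero. This gives \(G^{(h)}\).

Each map \(G^{(h)}\to G^{(h+1)}\) is a direct sum of maps
\(\cL_t\to\cL_{t+1}\) and \(\overline{\cL_{t+1}}\to\overline{\cL_t}\). For
\(0\leq t<m\), these have squared norm \(\mu_t\,dz\,d\bar z\), a positive
multiple of the round metric. So they vanish nowhere on \(\Sph\).

For \(h\geq1\), the only pairing between \(G^{(h)}\) and \(E\) that can be
nonzero is \(H(f_{i+h},\overline{f_j})=b(f_{i+h},f_j)\). By
Lemma~\ref{lem:pairings}(1), it is first nonzero at \(h=p-i-j\). This gives
both the isotropy order and the image of the closing map.
\end{proof}

\begin{proposition}[The tower of a Veronese layer]\label{prop:layer}
Suppose that \(p(U)=2(\ell+s)+2\), with \(\ell\geq1\) and \(s\geq0\). Then
\(E_{\ell,\ell}\) is an irreducible, totally unramified conformal minimal
immersion into \(G(2,n;\R)\), with isotropy order \(2s+1\) and the
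curvature in \eqref{eq:main}. Its tower has depth \(\ell\) and seed
\(\cL_0\). After \(U\) is multiplied by a suitable unit scalar, all
assertions of Theorem~\ref{thm:main}\textup{(ii)} hold.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:pairs} gives harmonicity, irreducibility, the isotropy
order, and unramifiedness of the forward sequence. The backward sequence is
its conjugate. The line \(\cL_\ell\) is a conformal immersion into the
quadric, so \(E_{\ell,\ell}\) is a conformal immersion with metric
\[
 2(\mu_{\ell-1}+\mu_\ell)\,dz\,d\bar z
 =2\bigl((2\ell+1)m-2\ell^2\bigr)\rho^{-2}\,dz\,d\bar z.
\]
This gives the curvature.

Put \(\varphi_j=E_{j,j}\) for \(0\leq j\leq\ell\), and put
\(\psi_j=E_{j+1,j}\) and \(\gamma_j=\cL_{j+1}\) for \(0\leq j<\ell\). We
check the conditions of Theorem~\ref{thm:tower} using
Lemma~\ref{lem:pairs}. Condition (1) holds because \(f_i\) equals
\(\partial^if_0\) modulo lower derivatives of \(f_0\). By conjugation, the
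\(\partial''\)-closing map of \(\varphi_j\) has image \(\cL_j\), so (2)
follows from \eqref{eq:arrows}. The line \(\gamma_j\) is holomorphic in
\(\psi_j\) and differs from the image \(\overline{\cL_j}\) of the
\(\partial'\)-closing map, so (3) also follows from \eqref{eq:arrows}.
Condition (4) follows from \eqref{eq:arrows} and the formula for the
isotropy order. By uniqueness, this sequence is the replacement tower of
\(E_{\ell,\ell}\).

The seed \(\cL_0\) spans \(\CP^m\), has degree \(m\), and is totally
unramified by \eqref{eq:frenet}. Its polynomial lifts without zeros are the
nonzero constant multiples of \(f_0\). Absorbing a phase into \(U\), we may
write \(v_0=\sqrt{C_0}\,f_0\). If \(v_j=\sqrt{C_0}\,f_j\), then
\eqref{eq:monic} requires \(f_{j+1}+x_j\overline{f_j}\in\cL_{j+1}\). Hence
\(x_j=0\) and \(v_{j+1}=\sqrt{C_0}\,f_{j+1}\). So the tower is totally
faithful. The formula for \(P_j\) follows from \eqref{eq:frenet}, since
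\(\sum_{i=0}^j(m-2i)=(j+1)(m-j)\).
\end{proof}

\begin{lemma}[Gram matrices]\label{lem:gram}
The matrix \(\mathsf R=U^{\transp}U\) is a symmetric contraction, and
\(p(U)\) is the order of vanishing of \(\mathcal K_{\mathsf R}\) along
\(t=z\). For \(0\leq\ell\leq m\), the fibers of
\(\cL_\ell+\overline{\cL_\ell}\) span a space of dimension
\(\rank\mathcal G(\mathsf R)\). Conversely, every symmetric contraction
with \(\rank\mathcal G(\mathsf R)=n\) arises from an isometric embedding
into \(\C^n\).
\end{lemma}

\begin{proof}
The symmetric matrix \(\mathsf R=(\overline U)^*U\) is a product of
contractions. We have
\(\frac{\partial^i}{\partial t^i}\mathcal K_{\mathsf R}|_{t=z}
=b(f_0,\partial^if_0)\), and the least \(i\) for which this is not
identically zero is \(p(U)\).

Write \(U=M_1+\mathrm iM_2\) with \(M_1,M_2\) real, and put
\(M=[M_1\ M_2]\). Taking real and imaginary parts shows that the pair of
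equations \(U^*U=I\) and \(U^{\transp}U=\mathsf R\) is equivalent to
\(M^{\transp}M=\mathcal G(\mathsf R)\). By \eqref{eq:fg}, a constant
subspace containing all values of \(f_\ell\) contains every \(f_j\). So the
fibers in question span
\(\operatorname{im}U+\operatorname{im}\overline U\). This is the complex
column space of \(M\), and its dimension is \(\rank M^{\transp}M\).

Finally, the quadratic form of \(\mathcal G(\mathsf R)\) at a real vector
\((x,y)\) equals
\[
 \tfrac12\bigl(\norm w^2+\operatorname{Re}w^{\transp}\mathsf Rw\bigr),
 \qquad w=x-\mathrm iy.
\]
It is nonnegative when \(\mathsf R\) is a contraction. If its rank is
\(n\), then \(\mathcal G(\mathsf R)=M^{\transp}M\) for a real matrix \(M\)
with \(n\) rows, and \(M\) defines the required \(U\).
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree}, one of the two isotropic lifts of \(\varphi\)
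has negative degree; call it \(L\). Theorem~\ref{thm:rigidity} gives
\(L=[UV_\ell^{(m)}]\) with \(2\ell<m\), where for the moment \(\ell\) and
\(m\) denote the integers supplied by that theorem. Thus \(L\) is minimal
in \(\CP^{n-1}\), and so is \(\overline L\), since conjugation is an
isometry.

Lemma~\ref{lem:pairings}(2) gives \(p(U)\geq2\ell+2\). Hence
Lemma~\ref{lem:pairs} applies to \(\varphi=E_{\ell,\ell}\), and its
isotropy order is \(p(U)-2\ell-1\). It follows that
\[
 2(\ell+s)+2=p(U)\leq m\leq n-1.
\]
Irreducibility gives \(\ell\geq1\), because \(G'E_{0,0}=\cL_1\) has rank
one. Proposition~\ref{prop:layer} now identifies \(\ell\) with the depth
and \(m\) with the dimension of the span of the seed, and completes the
proof of (i) and (ii). Lemma~\ref{lem:gram} and linear fullness give (iii).

Conversely, by Lemma~\ref{lem:gram}, a symmetric contraction satisfying
\eqref{eq:main-gram} comes from an isometric embedding \(U\). The same
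lemma shows that every such \(U\) has \(p(U)=2(\ell+s)+2\) and that
\(E_{\ell,\ell}\) is linearly full. Proposition~\ref{prop:layer} gives the
remaining properties.
\end{proof}

\section*{AI Assistance Statement}

The proofs and the text of this paper were produced by an AI system.

\end{document}
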